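\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\na}{\nabla}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\mN}{\mu_\infty^N}
\newcommand{\rN}{\rho_*^{\otimes N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
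\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Mean-field Gibbs measures at a degenerate minimizer: sharp log-Sobolev asymptotics and the critical Łojasiewicz exponent $3/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the double-well Curie--Weiss model at critical temperature, Monmarché proved that the log-Sobolev constant of the $N$-particle Gibbs measure is of order $\sqrt N$, and that the Łojasiewicz inequality of the free energy also holds for the particles, uniformly in $N$. We study these two questions for a general class of smooth mean-field energies on $\R^d$, with no convexity or smallness condition on the interaction.

First, when the free energy has a single critical point, which is degenerate, we show that the log-Sobolev constant is asymptotically equivalent to $N$ times that of a finite-dimensional Gibbs measure, defined on the kernel of the Hessian. This gives in particular the exact prefactor for the Curie--Weiss model.

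Second, for $\theta>3/5$, we prove that the particles satisfy a uniform Łojasiewicz inequality of exponent $\theta$ if and only if the free energy satisfies one and has a unique minimizer. The threshold is optimal: the equivalence fails for every $\theta\le 3/5$, already for quadratic interactions. It is restored for all exponents by allowing a defect $1/N$ in the Fisher information per particle.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

An energy $\cE:\mathcal P_2(\R^d)\to\R$ defines a free energy and a sequence of Gibbs measures,
\[
\cF(\mu)=\cE(\mu)+\int_{\R^d}\mu\ln\mu\,,\qquad \mN(\bx)\propto e^{-N\cE(\pi_\bx)}\,,\qquad \pi_\bx=\frac1N\sum_{i=1}^N\delta_{x_i}\,.
\]
The Langevin process with equilibrium $\mN$ dissipates the relative entropy $\cH(\cdot|\mN)$ at a rate given by the Fisher information $\cI(\cdot|\mN)$. Its mean-field limit, the Wasserstein gradient flow of $\cF$, dissipates $\bF=\cF-\inf\cF$ at rate $\cI(\mu|\Gamma(\mu))$, where $\Gamma(\mu)\propto\exp(-\frac{\delta\cE}{\delta\mu}(\cdot,\mu))$. For $\theta\in(0,1]$, set $\Theta_\theta(r)=\max(r,r^\theta)$. We compare the Łojasiewicz inequality
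\begin{equation}\label{eq:L}
\forall\mu\in\mathcal P_2(\R^d),\qquad \bF(\mu)\le C\,\Theta_\theta\big(\cI(\mu|\Gamma(\mu))\big)\tag{$\mathrm L_\theta$}
\end{equation}
with its uniform particle version: for some $C$ and all $N$ large enough,
\begin{equation}\label{eq:U}
\forall\nu\ll\mN,\qquad \frac1N\cH(\nu|\mN)\le C\,\Theta_\theta\Big(\frac1N\cI(\nu|\mN)\Big)\,.\tag{$\mathrm U_\theta$}
\end{equation}
They give exponential relaxation when $\theta=1$, and relaxation at speed $t^{-\theta/(1-\theta)}$ otherwise.

For $\theta=1$, these are the Polyak--Łojasiewicz (PL) inequality and the uniform log-Sobolev inequality (LSI). Their equivalence, with convergence of the constants, was conjectured by Delgadino, Gvalani, Pavliotis and Smith \cite{DGPS}. Following \cite{Wang,BBD,CS}, Monmarché \cite{M2} proved the equivalence when the minimizer is unique and the non-convex part of the energy has finitely many modes. He also showed that uniqueness cannot be dropped. Delgadino, Gvalani and Rosenzweig \cite{DGR} then identified the limit of the constants for pair interactions on the torus.

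At a continuous phase transition the minimizer is degenerate. The log-Sobolev constant $C_{LS}(\mN)$ then diverges, and the results just quoted do not give its growth. Our starting point is \cite[Section 6]{M1}: for the critical double-well Curie--Weiss model, \eqref{eq:L} and \eqref{eq:U} hold with $\theta=2/3$, and $C_{LS}(\mN)$ lies between two multiples of $\sqrt N$. (See \cite{BM} for the spectral gap of critical $\mathcal O(n)$ models.) The proof uses a two-scale decomposition whose macroscopic potential is convex. This argument is extended in \cite{M2}, where degenerate inequalities are also studied with a function $\Theta$ depending on $N$, uniformity being expressed through its upper limit at a fixed argument. Such a limit does not see the measures with $\cI(\nu|\mN)=o(N)$. We will find that these measures can behave in a way that the exponent of \eqref{eq:L} does not predict.

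\subsection{Highlights and main contributions}

We work with energies $\cE(\mu)=\mu(V)+R(\mu(\Phi))$, where $\Phi$ takes values in a Hilbert space and $R$ is smooth (Assumption~\ref{ass:model}).

\begin{enumerate}
\item Suppose that $\cF$ has a single critical point, also in the sense of a PL inequality at infinity (Assumption~\ref{ass:unique}), and that its Hessian there has a kernel of dimension $k\ge1$. We define a reduced potential $\omega$ near $0\in\R^k$ and a measure $\nu_N\propto e^{-N\omega}$. Theorem~\ref{thm:reduction} transfers tight and defective LSI between $\mN$ and $\nu_N$ in both directions, and gives
\[
C_{LS}(\mN)\underset{N\to\infty}\sim N\,C_{LS}(\nu_N)\,.
\]
Nothing is assumed on the type of degeneracy. Thus the relation found in \cite[Lemma 1]{M1} for a toy model, where it comes from an exact product structure, is asymptotically a general fact.

\item Theorem~\ref{thm:main} states that, for $\theta\in(3/5,1]$,
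\[
\eqref{eq:U}\quad\Longleftrightarrow\quad \eqref{eq:L}\text{ holds and $\cF$ has a unique minimizer.}
\]
When $k\le1$ this is true for all $\theta>1/2$. For every $\theta\in(0,1]$, the right-hand side implies \eqref{eq:U} with $\cI$ replaced by $\cI+1$. This is a quantitative form of the defective inequality asked for in \cite[Section 3.4.1]{M1}.

\item The value $3/5$ cannot be lowered. Theorem~\ref{thm:counter} gives Curie--Weiss models with spins in $\R^d$ which have a unique critical point and satisfy $(\mathrm L_{3/5})$, while $C_{LS}(\mN)\ge cN^{(d+4)/12}$ and \eqref{eq:U} fails for all $\theta>12/(d+16)$. The obstruction is a bottleneck with no free energy barrier.

\item For the model of \cite[Section 6]{M1}, Corollary~\ref{cor:CW} identifies $\lim C_{LS}(\mN)/\sqrt N$.
\end{enumerate}

Along the way we obtain a short proof of the uniform LSI in the non-degenerate case (Corollary~\ref{cor:k0}). It allows infinitely many modes on $\R^d$ but, unlike \cite{DGR}, it does not give the limiting constant.

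\subsection{Organization}

Section~\ref{sec:settings} presents the models and the reduced potential. Section~\ref{sec:ineq} contains the general results: non-degenerate minimizers (Section~\ref{sec:nondeg}), a localization principle (Section~\ref{sec:local}), the reduction theorem (Section~\ref{sec:reduction}) and Łojasiewicz inequalities (Section~\ref{sec:Loj}). Section~\ref{sec:spin} deals with Curie--Weiss models, including the counter-example.

\subsection*{General notations}

We write $\mu(f)=\int f\dd\mu$ and $\Ent_\mu(f)=\mu(f\ln f)-\mu(f)\ln\mu(f)$. If $\nu=g^2\mu$ is a probability measure, then $\cH(\nu|\mu)=\Ent_\mu(g^2)$ and $\cI(\nu|\mu)=4\mu(|\na g|^2)$. We say that $\mu$ satisfies $\LS(a,b)$ if
\begin{equation}\label{eq:LS}
\Ent_\mu(g^2)\le 2a\,\mu(|\na g|^2)+b\,\mu(g^2)
\end{equation}
for all $g$, and $C_{LS}(\mu)$ is the least $a$ such that $\LS(a,0)$ holds. By density, test functions $g$ are taken bounded and Lipschitz. A \emph{test measure} for $\mu$ is a probability measure $g^2\mu$ with such a $g\ge0$. The letters $c,C$ denote positive constants, independent of $N$ and of the test functions.

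We use the following classical facts, for which we refer to \cite{BGL,OV}.
\begin{itemize}
\item The LSI tensorizes. If $C_{LS}(\mu)\le a$, then $\Var_\mu(g)\le a\mu(|\na g|^2)$ and $\mathcal W_2^2(\nu,\mu)\le a^2\cI(\nu|\mu)$.
\item (Rothaus) $\LS(a,b)$ and a Poincaré inequality with constant $a'$ imply $C_{LS}(\mu)\le a+(1+b/2)a'$.
\item (Entropy inequality) $\nu(f)\le\cH(\nu|\mu)+\ln\mu(e^f)$.
\item With $j_t(x)=x\ln(x/t)-x+t$, we have $j_t(x)\ge(\sqrt x-\sqrt t)^2$ and $\Ent_\mu(f)=\min_{t>0}\mu(j_t(f))$, the minimum being attained at $t=\mu(f)$. In particular $\mu((g-1)^2)\le\cH(g^2\mu|\mu)$ for a test measure.
\end{itemize}

\section{Settings}\label{sec:settings}

\subsection{The class of models}

Let $\Hb$ be a separable Hilbert space and
\[
\cE(\mu)=\mu(V)+R\big(\mu(\Phi)\big)\,,\qquad \Phi:\R^d\to\Hb\,,\quad R:\Hb\to\R\,.
\]
For $h\in\Hb$, let $\gamma_h\propto\exp(-V-\langle h,\Phi\rangle)$, so that $\Gamma(\mu)=\gamma_{\na R(\mu(\Phi))}$. The critical points of $\cF$ are the solutions of $\mu=\Gamma(\mu)$.

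\begin{assumption}\label{ass:model}
\begin{enumerate}
\item[(i)] $V$ is the sum of two $\mathcal C^2$ functions, one strongly convex and one Lipschitz. The map $\Phi$ is $\mathcal C^2$ and Lipschitz, and $R$ is $\mathcal C^\infty$ with bounded Hessian.
\item[(ii)] $\cE(\mu)\ge c\,\mu(|x|^2)-C$ for all $\mu\in\mathcal P_2(\R^d)$.
\item[(iii)] $\sup_{\mu\in\mathcal P_2(\R^d)}C_{LS}(\Gamma(\mu))<\infty$.
\end{enumerate}
\end{assumption}

By convolution with a wide Gaussian kernel, a Lipschitz function is the sum of a bounded function and of a function with small Hessian. Hence (i) and the Bakry--Émery and Holley--Stroock criteria show that $C_{LS}(\gamma_h)$ is bounded on bounded subsets of $\Hb$.

\begin{example}
Take $\cE(\mu)=\mu(V_0)+\frac12\iint W(x-x')\mu(\dd x)\mu(\dd x')$, with $V_0$ as in (i) and
\[
W(x)=\frac\kappa2|x|^2+\int\cos(\zeta\cdot x)\,\sigma(\dd\zeta)\,,
\]
where $\kappa\ge0$ and $\sigma$ is a signed measure with $\int(1+|\zeta|^4)\dd|\sigma|<\infty$. Assumption~\ref{ass:model} holds with $V=V_0+\frac\kappa2|x|^2$, a quadratic $R$ and $\Phi(x)=(x,\cos(\zeta\cdot x),\sin(\zeta\cdot x))\in\R^d\times L^2(|\sigma|)^2$. This covers the Curie--Weiss model and all even Schwartz interaction potentials.
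\end{example}

By (ii), $\cF(\mu)\ge c\mu(|x|^2)-C$. Up to a constant, $\cF(\mu)=\cH(\mu|\gamma_0)+R(\mu(\Phi))$, which is lower semicontinuous for $\mathcal W_1$. The sublevel sets of $\cF$ are thus $\mathcal W_1$-compact, and minimizers exist. They are critical points since, by convexity of the entropy,
\[
\cF\big((1-t)\mu+t\Gamma(\mu)\big)-\cF(\mu)\le-t\,\cH(\mu|\Gamma(\mu))+\mathcal O(t^2)\,.
\]

\begin{assumption}\label{ass:unique}
The free energy has a unique critical point $\rho_*$, and $\bF(\mu)\le C(1+\cI(\mu|\Gamma(\mu)))$ for all $\mu\in\mathcal P_2(\R^d)$.
\end{assumption}

This is satisfied as soon as the minimizer is unique and \eqref{eq:L} holds for some $\theta$.

\subsection{Preliminary computations}

Let $\rho_*$ be a minimizer. We translate $\Phi$ and move the affine part of $R$ into $V$, which preserves Assumption~\ref{ass:model}, so that from now on
\[
\rho_*=\gamma_0\,,\qquad\rho_*(\Phi)=0\,,\qquad R(0)=0\,,\qquad\na R(0)=0\,.
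\]
With $Y=Y(\bx)=\pi_\bx(\Phi)$, which is $CN^{-1/2}$-Lipschitz, we then have
\[
\bF(\mu)=\cH(\mu|\rho_*)+R(\mu(\Phi))\,,\qquad \mN=Z_N^{-1}e^{-NR(Y)}\rN\,.
\]
Let $\cY=\{\mu(\Phi),\ \mu\in\mathcal P_2(\R^d)\}$ and, for $S\in\mathcal C^2(\Hb,\R)$, let $T_S(y)=\gamma_{\na S(y)}(\Phi)$. The critical points of $\cF$ are the measures $\gamma_{\na R(y)}$ with $y=T_R(y)$. Since $\rho_*$ has Gaussian tails, $h\mapsto\gamma_h(\Phi)$ is smooth, with derivative $-\mathrm{Cov}_{\gamma_h}(\Phi)$. Moreover,
\begin{equation}\label{eq:tilt}
\cI(\gamma_h|\gamma_{h'})\le C|h-h'|^2\,,\qquad |\gamma_h(\Phi)-\gamma_{h'}(\Phi)|\le C\,C_{LS}(\gamma_{h'})|h-h'|\,.
\end{equation}

\begin{lemma}\label{lem:far}
Under Assumptions~\ref{ass:model} and \ref{ass:unique}, for each $s>0$ there is $c_s>0$ such that $|y-T_R(y)|\ge c_s|y|$ for all $y\in\cY$ with $|y|\ge s$.
\end{lemma}

\begin{proof}
Let $\mu=\gamma_{\na R(y)}$, so that $\mu(\Phi)=T_R(y)$. By \eqref{eq:tilt}, $\cI(\mu|\Gamma(\mu))\le C|y-T_R(y)|^2$. Therefore
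\[
|T_R(y)|^2\le C(1+\bF(\mu))\le C(1+|y-T_R(y)|^2)\,,
\]
which gives the claim for large $|y|$. If now $y_n-T_R(y_n)\to0$, the corresponding measures stay in a sublevel set of $\cF$. Along a subsequence, $T_R(y_n)$ and $y_n$ then converge to a fixed point of $T_R$, which must be $0$.
\end{proof}

\subsection{Hessian of the free energy and reduced potential}

Let $A=\na^2R(0)$ and define $B\varphi=\rho_*(\varphi\Phi)$ for centered $\varphi\in L^2(\rho_*)$. The operator $B$ is Hilbert--Schmidt, $B^*h=\langle h,\Phi\rangle$, and $\Sigma=BB^*$ is the covariance of $\Phi$ under $\rho_*$. For bounded centered $\varphi$,
\[
\bF((1+t\varphi)\rho_*)=\frac{t^2}2\langle\varphi,(\Id+B^*AB)\varphi\rangle_{L^2(\rho_*)}+o(t^2)\,.
\]
Hence $\Id+B^*AB$ is nonnegative. Its kernel $\mathcal N$ has a finite dimension, denoted by $k$.

Any $\varphi\in\mathcal N$ equals $-\langle AB\varphi,\Phi\rangle$ and is thus Lipschitz. We have $(\na V(x)-\na V(x'))\cdot(x-x')\ge c|x-x'|^2-C|x-x'|$. Under this condition, Eberle \cite{Eberle} proved that the semigroup $(P_t)$ generated by $\Delta-\na V\cdot\na$ satisfies $\mathcal W_1(\delta_xP_t,\delta_{x'}P_t)\le Ce^{-ct}|x-x'|$. So $w_\varphi=\int_0^\infty P_t\varphi\,\dd t$ is centered and Lipschitz, and
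\begin{equation}\label{eq:Poisson}
\rho_*(\na w_\varphi\cdot\na f)=\rho_*(\varphi f)\qquad\text{for all Lipschitz }f\,.
\end{equation}
We choose a basis $\varphi_1,\dots,\varphi_k$ of $\mathcal N$ such that the functions $w_i=w_{\varphi_i}$ satisfy
\begin{equation}\label{eq:ortho}
\rho_*(\na w_i\cdot\na w_j)=\rho_*(\varphi_iw_j)=\delta_{ij}\,.
\end{equation}
In the language of Otto calculus, $w=(w_1,\dots,w_k)$ is an orthonormal basis of the kernel of the Hessian of $\cF$ at $\rho_*$. The \emph{reduced potential} is
\begin{equation}\label{eq:omega}
\omega(\xi)=\inf_{\mu\in\mathcal P_2(\R^d)}\Big\{\bF(\mu)+\frac12|\mu(w)-\xi|^2\Big\}\,,\qquad\xi\in\R^k\,.
\end{equation}
This is the formula for the renormalised potential of \cite{BBD,M2}, except that the modes of the interaction are replaced by the $k$ functions $w_i$. This choice is what will make the constants sharp.

From now on we only use that $\Phi$ is Lipschitz. We may thus replace $\Phi$ by $(\Phi,w)\in\Hb\times\R^k$, with $R$ independent of the new coordinates. Then $w=P\Phi$, where $P$ is the projection on $\R^k$. Set
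\[
R_1(y)=R(y)+\tfrac12|Py|^2\,,\qquad A_1=\na^2R_1(0)=A+P^*P\,.
\]
The operator $\Id+B^*A_1B=\Id+B^*AB+\sum_iw_i\otimes w_i$ is nonnegative, and it is injective by \eqref{eq:ortho}. Being a compact perturbation of $\Id$, it is bounded below by a positive constant. So is $\Id+tB^*A_1B$, uniformly in $t\in[0,1]$. Since $(\Id+t\Sigma A_1)^{-1}=\Id-tB(\Id+tB^*A_1B)^{-1}B^*A_1$, we get
\begin{equation}\label{eq:inv}
\sup_{t\in[0,1]}\|(\Id+t\Sigma A_1)^{-1}\|<\infty\,.
\end{equation}
This includes the case $k=0$, where $A_1=A$.

\begin{lemma}\label{lem:omega}
Under Assumptions~\ref{ass:model} and \ref{ass:unique}, if $k\ge1$, the following holds on some ball $\{|\xi|\le\delta_0\}$.
\begin{enumerate}
\item The infimum \eqref{eq:omega} is attained at a unique measure $\rho_\xi$. The map $\xi\mapsto y_\xi=\rho_\xi(\Phi)$ is smooth, with $y_0=0$ and $\partial_{\xi_i}y_\xi|_{\xi=0}=B\varphi_i$, and $\rho_\xi=\gamma_{\na R_1(y_\xi)-P^*\xi}$.
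\item The function $\omega$ is smooth and $\omega(\xi)=\mathcal O(|\xi|^4)$. For $\xi\neq0$, $\omega(\xi)>0$ and $\na\omega(\xi)\ne0$.
\item If \eqref{eq:L} holds, then $\omega\le C|\na\omega|^{2\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As for $\cF$, minimizers $\mu$ exist, and $y=\mu(\Phi)$ satisfies $\mu=\gamma_{\na R_1(y)-P^*\xi}$. Comparison with $\rho_*$ gives $\bF(\mu)\le|\xi|^2/2$, so that $y\to0$ as $\xi\to0$, by compactness. By \eqref{eq:inv} and the implicit function theorem, the equation $y=\gamma_{\na R_1(y)-P^*\xi}(\Phi)$ has a unique small solution $y_\xi$, which is smooth. Its derivative $u$ at $0$ along the $i$-th basis vector $e_i$ solves $(\Id+\Sigma A_1)u=\Sigma P^*e_i$. The solution is $B\varphi_i$, because $(\Id+\Sigma A)B\varphi_i=0$ and $PB\varphi_i=e_i$.

It follows that $\omega$ is smooth and, by minimality of $\rho_\xi$, that $\na\omega(\xi)=\xi-Py_\xi$. Hence $\na^2\omega(0)=0$, and the cubic term vanishes as well since $\omega\ge0$. If $\na\omega(\xi)=0$, then $\rho_\xi$ is a critical point of $\cF$, so $\xi=Py_\xi=0$. Likewise $\omega(\xi)=0$ forces $\rho_\xi=\rho_*$ and $\xi=0$. Finally, $\omega(\xi)=\bF(\rho_\xi)+\frac12|\na\omega(\xi)|^2$, while $\cI(\rho_\xi|\Gamma(\rho_\xi))\le C|\na\omega(\xi)|^2$ by \eqref{eq:tilt}. This gives the last item.
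\end{proof}

For $0<\eta<\min_{|\xi|=\delta_0}\omega(\xi)$, the set $D_\eta=\{|\xi|<\delta_0,\ \omega(\xi)<\eta\}$ is open with smooth boundary. We define
\[
\nu_N^\eta\propto e^{-N\omega}\1_{D_\eta}\,.
\]
We fix any such $\eta$ and write $\nu_N=\nu_N^\eta$.

\section{Functional inequalities}\label{sec:ineq}

Assumption~\ref{ass:model} is in force throughout this section.

\subsection{Non-degenerate minimizer}\label{sec:nondeg}

The results of this subsection will be applied to modified energies, so we state them for a general $S\in\mathcal C^2(\Hb,\R)$. We call $S$ \emph{$K$-admissible} if $\|\na^2S\|\le K$, if $C_{LS}(\gamma_{\na S(y)})\le K$ for all $y\in\cY$, and if $\mu_S^N\propto e^{-NS(Y)}\rN$ defines an element of $\mathcal P_2(\R^{dN})$ for all $N$. The function $R$ is admissible. In Lemma~\ref{lem:self} and Proposition~\ref{prop:nondeg}, the constants and the threshold on $N$ depend only on $K$, $d$ and the Lipschitz constant of $\Phi$.

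We first show that the Fisher information controls the error in the self-consistency equation. For $\nu=\mu_S^N$, this is in the spirit of Chatterjee's derivation of mean-field equations \cite{Chatterjee}.

\begin{lemma}\label{lem:self}
If $S$ is $K$-admissible then, for $N$ large and any test measure $\nu$,
\[
N\nu\big(|Y-T_S(Y)|^2\big)\le C\big(1+\cI(\nu|\mu_S^N)\big)\,.
\]
\end{lemma}

\begin{proof}
Write $I=\cI(\nu|\mu_S^N)$ and let $\mathbf X\sim\nu$. Let $\nu_i$ be the conditional law of $X_i$ given $(X_j)_{j\neq i}$, and let $I_i$ be its Fisher information with respect to the corresponding conditional law of $\mu_S^N$. Then $\sum_i\E I_i=I$. Set
\[
m_i=\nu_i(\Phi),\quad s_i^2=\nu_i(|\Phi-m_i|^2),\quad Y_i=Y-\frac{\Phi(X_i)-m_i}N,\quad J_i=\cI(\nu_i|\gamma_{\na S(Y_i)})\,.
\]
The variable $Y_i$ belongs to $\cY$ and does not depend on $X_i$. Comparing the logarithmic gradients of the two reference measures gives $J_i\le2I_i+Cs_i^2/N^2$. The Poincaré and transport inequalities for $\gamma_{\na S(Y_i)}$ give
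\[
s_i^2\le C(1+J_i)\,,\qquad|m_i-T_S(Y_i)|^2\le CJ_i\,.
\]
For large $N$ we deduce $J_i\le4I_i+C/N^2$. Hence $\sum_i\E J_i\le C(1+I)$ and $\sum_i\E s_i^2\le C(N+I)$.

By \eqref{eq:tilt}, $G=\Id-T_S$ is Lipschitz on $\cY$. Let $M=N\E|G(Y)|^2=\sum_i\E\langle\Phi(X_i)-T_S(Y),G(Y)\rangle$. As $\E\langle\Phi(X_i)-m_i,G(Y_i)\rangle=0$,
\[
M=\sum_i\E\langle\Phi(X_i)-m_i,G(Y)-G(Y_i)\rangle+\sum_i\E\langle m_i-T_S(Y),G(Y)\rangle\,.
\]
The first sum is at most $\frac CN\sum_i\E s_i^2\le C(1+I)$. By Cauchy--Schwarz, the second is at most $C\sqrt M\,(\sum_i\E[J_i+s_i^2/N^2])^{1/2}\le C\sqrt{M(1+I)}$. The result follows.
\end{proof}

The next lemma removes the defect of an LSI, with no dependence on the dimension. It is a quantitative form of the weak Poincaré argument of Aida \cite{Aida} and Röckner--Wang \cite{RW}.

\begin{lemma}\label{lem:tight}
Let $\gamma$ and $\mu=e^{-\psi}\gamma$ be probability measures on a Euclidean space, and let $\ell\ge0$ be $K$-Lipschitz. Assume that $C_{LS}(\gamma)\le K$, $\mu(\ell^2)\le K$, $|\psi|\le K(1+\ell)^K$, and that $\mu$ satisfies $\LS(K,K)$. Then $C_{LS}(\mu)$ is bounded in terms of $K$ only.
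\end{lemma}

\begin{proof}
By the Rothaus lemma, a Poincaré inequality is enough. Let $\cD=\mu(|\na g|^2)$ and let $m$ be a median of $g$ under $\gamma$. For $t>0$ and $L\ge L_0>0$, the function
\[
f=\min\big(1,(g-m)_+/t\big)\,\min\big(1,(2-\ell/L)_+\big)
\]
vanishes with $\gamma$-probability at least $1/2$, so $\gamma(f^2)\le2K\gamma(|\na f|^2)$. With $M_L=\exp(K(1+L)^K)$, this gives
\[
\mu(g>m+t)\le\frac K{L_0^2}+M_{L_0}\gamma(f^2)\le\frac K{L_0^2}+4KM_{L_0}\Big(\frac{M_{2L}\cD}{t^2}+\frac{K^2}{L^2}\Big)\,.
\]
Choosing $L_0$, then $L$, then $t=C\sqrt\cD$, we make this less than $e^{-K-1}$. For $u=(g-m-t)_+$, Jensen's inequality then yields $\Ent_\mu(u^2)\ge(K+1)\mu(u^2)$, and $\LS(K,K)$ gives $\mu(u^2)\le2K\cD$. The same applies to $-g$, whence $\mu((g-m)^2)\le C\cD$.
\end{proof}

\begin{proposition}\label{prop:nondeg}
Let $S$ be $K$-admissible and let $\bar y$ be a fixed point of $T_S$ such that
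\begin{equation}\label{eq:errorbound}
\forall y\in\cY,\qquad|y-\bar y|\le K|y-T_S(y)|\,.
\end{equation}
Set $\gamma=\gamma_{\na S(\bar y)}$, $\psi=N[S(Y)-S(\bar y)-\langle\na S(\bar y),Y-\bar y\rangle]$ and $z=\gamma^{\otimes N}(e^{-\psi})$. Then, for $N$ large, $|\ln z|\le C$, $C_{LS}(\mu_S^N)\le C$, and for any test measure $\nu$,
\begin{equation}\label{eq:apriori}
N\nu(|Y-\bar y|^2)+\cH(\nu|\gamma^{\otimes N})\le C\big(1+\cI(\nu|\mu_S^N)\big)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell=\sqrt N|Y-\bar y|$ and $I=\cI(\nu|\mu_S^N)$. We have $\mu_S^N=z^{-1}e^{-\psi}\gamma^{\otimes N}$, with $|\na\ell|\le C$, $|\psi|\le C\ell^2$ and $|\na\psi|\le C\ell$. Lemma~\ref{lem:self} and \eqref{eq:errorbound} give $\nu(\ell^2)\le C(1+I)$. Then
\[
\cH(\nu|\gamma^{\otimes N})\le C\cI(\nu|\gamma^{\otimes N})\le C(I+\nu(\ell^2))\,,
\]
which proves \eqref{eq:apriori}. Since $\gamma(\Phi)=\bar y$, we have $\gamma^{\otimes N}(\ell^2)\le C$, and $z\ge c$ by Jensen's inequality. Since $\mu_S^N(\ell^2)\le C$, there is a constant $L$ with $\frac12\le\mu_S^N(\ell\le L)\le z^{-1}e^{CL^2}$, so $z\le C$. Therefore
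\[
\cH(\nu|\mu_S^N)=\cH(\nu|\gamma^{\otimes N})+\nu(\psi)+\ln z\le C(1+I)\,,
\]
and Lemma~\ref{lem:tight} applies.
\end{proof}

\begin{corollary}\label{cor:k0}
Under Assumption~\ref{ass:unique}, if $k=0$ then $\limsup_NC_{LS}(\mN)<\infty$.
\end{corollary}

\begin{proof}
The derivative of $\Id-T_R$ at $0$ is $\Id+\Sigma A$, which is invertible by \eqref{eq:inv}. This gives \eqref{eq:errorbound} near $\bar y=0$, and Lemma~\ref{lem:far} gives it elsewhere.
\end{proof}

\subsection{From local to global inequalities}\label{sec:local}

Consider probability densities $\mu_N$ on Euclidean spaces and Lipschitz functions $\ell_N\ge0$ with $|\na\ell_N|^2\le C/N$. We say that $\mu_N$ is \emph{confined by $\ell_N$} if:
\begin{enumerate}
\item[(a)] $\mu_N$ satisfies $\LS(C,CN)$ for $N$ large;
\item[(b)] for each $s>0$ there is $C_s$ such that, for $N$ large, $N\mu_N(g^2)\le C_s\mu_N(|\na g|^2)$ whenever $g$ vanishes on $\{\ell_N\le s\}$.
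\end{enumerate}
We show that only the region where $\ell_N$ is small matters in that case.

\begin{lemma}\label{lem:local}
Let $\mu_N$ be confined by $\ell_N$, and let $s>0$, $\eps\in(0,1]$. There are $c,C>0$ such that the following holds for $N$ large.
\begin{enumerate}
\item For any test function $u$,
\begin{equation}\label{eq:Agmon}
\mu_N(u^2\1_{\ell_N\ge s})\le\frac CN\mu_N(|\na u|^2)+Ce^{-cN}\mu_N(u^2)\,.
\end{equation}
\item Let $\mu'_N$ be a probability density with $e^{-\eps}\mu_N\le\mu_N'\le e^\eps\mu_N$ on $\{\ell_N<s\}$. Let $0\le a\le e^{cN}$ and $b\ge0$. If $\mu_N'$ satisfies \eqref{eq:LS} for all test functions that are constant on $\{\ell_N\ge s\}$, then $\mu_N$ satisfies $\LS(e^{4\eps}a+C,Cb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $N$.

\emph{(Item 1.)} This is an Agmon-type estimate. Rescale $\ell$ so that $s=2$, and let $K$ bound both $N|\na\ell|^2$ and the constant $C_1$ of (b). The function $\vartheta=(e^{-\alpha N(2-\ell)_+}-e^{-\alpha N})_+$ vanishes on $\{\ell\le1\}$, equals $1-e^{-\alpha N}$ on $\{\ell\ge2\}$, and satisfies $|\na\vartheta|^2\le K\alpha^2N(\vartheta+e^{-\alpha N})^2$. By (b),
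\[
N\mu(\vartheta^2u^2)\le2K\mu(|\na u|^2)+4K^2\alpha^2N\,\mu\big((\vartheta^2+e^{-2\alpha N})u^2\big)\,.
\]
It remains to take $\alpha=1/(3K)$.

\emph{(Item 2.)} Rescale $\ell$ so that $s=4$. Let $g\ge0$ with $\mu(g^2)=1$, and write $\cD=\mu(|\na g|^2)$, $H=\Ent_\mu(g^2)$. Fix a small $\delta>0$. If $\cD\ge\delta N$, then (a) gives $H\le C\cD$. We may thus assume $\cD<\delta N$, and then $\mu(g^2\1_{\ell\ge2})\le1/2$ by \eqref{eq:Agmon}.

Let $\tilde g=1+(g-1)\min(1,(4-\ell)_+)$, $t=\mu'(\tilde g^2)$ and $H'=\Ent_{\mu'}(\tilde g^2)$. Then $t\in[\frac1{2e},1+e]$. Applying \eqref{eq:Agmon} to $g-1$ and using $\mu((g-1)^2)\le H$, we get, for some $c_1>0$,
\begin{equation}\label{eq:Hprime}
H'\le2a\mu'(|\na\tilde g|^2)+bt\le2a\big(e^{2\eps}\cD+Ce^{-c_1N}H\big)+4b\,.
\end{equation}
We now split $H\le\mu(j_t(g^2))$ into two parts. The set $\{\ell\le3\}$, where $g=\tilde g$, contributes at most $e^\eps H'$. For the rest, let $u=(g-\sqrt t)\min(1,(\ell-2)_+)$. On $\{\ell>3\}$ we have $j_t(g^2)\le Cu^2(1+\ln_+u^2)$. Since $\mu(u^2)\le C$, conditions (a) and (b) give
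\begin{align*}
\mu\big(j_t(g^2)\1_{\ell>3}\big)&\le C\big(\Ent_\mu(u^2)+\mu(u^2)\big)\le C\mu(|\na u|^2)\\
&\le C\cD+\frac CN\mu\big((g-\sqrt t)^2\1_{\ell\le3}\big)\le C\cD+\frac CNH'\,.
\end{align*}
Thus $H\le(e^\eps+C/N)H'+C\cD$. We insert \eqref{eq:Hprime}. If $a\le e^{c_1N/2}$, the term in $H$ on the right can be absorbed, and the claim follows.
\end{proof}

To check the comparison required in item 2, normalizing constants may be ignored. Indeed, suppose that two densities are proportional, up to a factor in $[e^{-\eps},e^\eps]$, on a set whose mass tends to $1$ under both. Then their ratio on this set lies in $[e^{-3\eps},e^{3\eps}]$ for large $N$.

For measures on $\R^k$, we always apply Lemma~\ref{lem:local} after the dilation $\xi\mapsto\sqrt N\xi$, which turns $\LS(a/N,b)$ into $\LS(a,b)$.

\begin{lemma}\label{lem:confined}
Under Assumption~\ref{ass:unique}, $\mN$ is confined by $|Y|$ and $Z_N\le e^{o(N)}$. If $k\ge1$, then each $\nu_N^\eta$ is, after dilation, confined by $|\xi|$. Moreover, if $\nu_N^\eta(u^2)=1$ and $J=N^{-1}\nu_N^\eta(|\na u|^2)$, then
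\begin{equation}\label{eq:finitedim}
N\nu_N^\eta(u^2|\na\omega|^2)\le C+4J\,,\qquad\Ent_{\nu_N^\eta}(u^2)\le C\ln\big(N(2+J)\big)+N\nu_N^\eta(u^2\omega)\,.
\end{equation}
\end{lemma}

\begin{proof}
For a test measure $\nu$, let $I=\cI(\nu|\mN)$. Lemmas~\ref{lem:far} and \ref{lem:self} give $N\nu(|Y|^2\1_{|Y|\ge s})\le C_s(1+I)$. This implies (b). For large $N$ it also implies $\frac12\le\mN(|Y|<s)\le Z_N^{-1}e^{CNs^2}$, so that $Z_N\le e^{o(N)}$. Finally, the LSI for $\rN$ gives (a):
\[
\cH(\nu|\mN)=\cH(\nu|\rN)+N\nu(R(Y))+\ln Z_N\le CI+CN\nu(|Y|^2)+\ln Z_N\le C(I+N)\,.
\]

On $\partial D_\eta$ the vector $\na\omega$ points outwards, so $\int_{D_\eta}\na\cdot(u^2e^{-N\omega}\na\omega)\ge0$. That is,
\[
N\nu_N^\eta(u^2|\na\omega|^2)\le\nu_N^\eta(u^2\Delta\omega+2u\na u\cdot\na\omega)\,.
\]
The first part of \eqref{eq:finitedim} follows by Young's inequality. It implies (b), as $\na\omega$ only vanishes at $0$. Next, let $v=u\sqrt{\nu_N^\eta}$. The Jensen and Sobolev inequalities on $D_\eta$ give $\int v^2\ln v^2\le C\ln(2+\int|\na v|^2)$, and $\int_{D_\eta}|\na v|^2\le2NJ+CN^2$. Since $-\ln\nu_N^\eta\le N\omega+C$, we obtain the second part of \eqref{eq:finitedim}, and (a) follows.
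\end{proof}

\subsection{Degenerate minimizer: reduction to finite dimension}\label{sec:reduction}

\begin{theorem}\label{thm:reduction}
Under Assumptions~\ref{ass:model} and \ref{ass:unique}, suppose that $k\ge1$. For every $\eps>0$ there exist $c,C,N_0>0$ such that, for all $N\ge N_0$, $a\in[0,e^{cN}]$ and $b\ge0$:
\begin{enumerate}
\item if $\nu_N$ satisfies $\LS(a/N,b)$, then $\mN$ satisfies $\LS((1+\eps)a+C,Cb)$;
\item if $\mN$ satisfies $\LS(a,b)$, then $\nu_N$ satisfies $\LS\big(((1+\eps)a+C)/N,Cb\big)$.
\end{enumerate}
Moreover, $\liminf_NC_{LS}(\mN)/\sqrt N>0$ and
\begin{equation}\label{eq:equiv}
C_{LS}(\mN)\underset{N\to\infty}\sim N\,C_{LS}(\nu_N)\,.
\end{equation}
\end{theorem}

The proof follows the two-scale scheme of \cite{BB,BBD,M1}, with two differences. The decomposition is only performed near $\rho_*$ and in the $k$ degenerate directions. Also, the gradient estimate linking the two scales is obtained with its optimal constant.

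Fix a smooth $\chi:\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $r\in(0,1/2)$, let $\chi_r(y)=\chi(\ln|y|/\ln r)$. This function equals $1$ for $|y|\le r^2$ and $0$ for $|y|\ge r$, and
\begin{equation}\label{eq:cutoff}
|y||\na\chi_r(y)|+|y|^2\|\na^2\chi_r(y)\|\le C/|\ln r|\,.
\end{equation}
For $0<r\le r_0^2$ and $\xi\in\R^k$, set
\[
S_\xi(y)=\chi_{r_0}(y)R_1(y)-\chi_r(y)\,\xi\cdot Py\,,\qquad\mu_\xi^N=\mu_{S_\xi}^N\,.
\]
By construction,
\begin{equation}\label{eq:Sxi}
S_\xi(y)+\tfrac12|\xi|^2=R(y)+\tfrac12|Py-\xi|^2\qquad\text{when }|y|\le r^2\,.
\end{equation}

\begin{lemma}\label{lem:micro}
In the setting of Theorem~\ref{thm:reduction}, there exist $r_0,z_*,C>0$ with the following property. For each $\eps\in(0,1)$, one can find $r\in(0,r_0^2]$, $\delta>0$ and $N_0$ such that, for $|\xi|\le\delta$ and $N\ge N_0$:
\begin{enumerate}
\item $|y_\xi|\le r^2/2$ and $C_{LS}(\mu_\xi^N)\le C$. For any test measure $\nu$ and any measurable $f$ from $\R^d$ to the unit ball of a separable Hilbert space,
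\begin{equation}\label{eq:LLN}
N\nu(|Y-y_\xi|^2)+N\nu\big(|\pi_\bx(f)-\rho_\xi(f)|^2\big)\le C\big(1+\cI(\nu|\mu_\xi^N)\big)\,.
\end{equation}
\item $e^{-N|\xi|^2/2}\rN(e^{-NS_\xi(Y)})=z_{N,\xi}\,e^{-N\omega(\xi)}$, with $|\ln(z_{N,\xi}/z_*)|\le\eps$.
\item For any non-zero test function $g$,
\[
\Big|\na_\xi\sqrt{\mu_\xi^N(g^2)}\Big|^2\le(1+C\eps)\,N\mu_\xi^N(|\na g|^2)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The parameters are chosen in the order $r_0,r,\delta,N_0$.

\emph{(Item 1.)} By \eqref{eq:cutoff}, both $\na S_\xi(y)$ and $\na^2S_\xi(y)-\chi_{r_0}(y)A_1$ are as small as we wish, uniformly in $y\in\Hb$, if $r_0$ is small and $\delta$ is small depending on $r$. The derivative of $\Id-T_{S_\xi}$ at $y$ is
\[
\Id+\mathrm{Cov}_{\gamma_{\na S_\xi(y)}}(\Phi)\,\na^2S_\xi(y)\,.
\]
Its average over any segment is therefore close to $\Id+t\Sigma A_1$ for some $t\in[0,1]$. By \eqref{eq:inv}, this average is invertible with a uniformly bounded inverse. This fixes $r_0$.

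For $\delta$ small we have $|y_\xi|\le r^2/2$, so that $\gamma_{\na S_\xi(y_\xi)}=\rho_\xi$ and $y_\xi$ is a fixed point of $T_{S_\xi}$. Hence $S_\xi$ is $K$-admissible and satisfies \eqref{eq:errorbound} with $\bar y=y_\xi$, for a constant $K$ independent of $r$ and $\xi$. Proposition~\ref{prop:nondeg} gives the LSI and bounds the first term of \eqref{eq:LLN}.

Under $\rho_\xi^{\otimes N}$, the variable $|\pi_\bx(f)-\rho_\xi(f)|$ has mean at most $N^{-1/2}$, and it changes by at most $2/N$ when one particle is moved. By McDiarmid's bounded differences inequality, $\exp(cN|\pi_\bx(f)-\rho_\xi(f)|^2)$ has mean at most $2$ for a universal $c>0$. The entropy inequality and \eqref{eq:apriori} then bound the second term.

\emph{(Item 2.)} A change of measure from $\rho_*$ to $\rho_\xi$ and \eqref{eq:Sxi} give the identity, with $z_{N,\xi}=\rho_\xi^{\otimes N}(e^{-\psi})$ and $\psi$ as in Proposition~\ref{prop:nondeg}. Let $(N,\xi)\to(\infty,0)$, with $r$ fixed. Under $\rho_\xi^{\otimes N}$, the variable $G_N=\sqrt N(Y-y_\xi)$ converges in law to a centered Gaussian variable $G$ with covariance $\Sigma$. This follows from the central limit theorem in $\Hb$ and a coupling, since $\mathcal W_2(\rho_\xi,\rho_*)\to0$. On $\{|G_N|\le L\}$ we have $\psi=\frac12\langle G_N,A_1G_N\rangle+o(1)$ uniformly. Thus, for all but countably many $L$,
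\[
\rho_\xi^{\otimes N}\big(e^{-\psi}\1_{|G_N|\le L}\big)\longrightarrow\E\big(e^{-\langle G,A_1G\rangle/2}\1_{|G|\le L}\big)\,.
\]
The left-hand side is $z_{N,\xi}\,\mu_\xi^N(|G_N|\le L)$. By \eqref{eq:LLN}, it lies between $(1-C/L^2)z_{N,\xi}$ and $z_{N,\xi}\le C$. Letting $L\to\infty$ shows that $z_{N,\xi}\to z_*:=\E e^{-\langle G,A_1G\rangle/2}\in(0,\infty)$.

\emph{(Item 3.)} Fix $\xi$ and a unit vector $e\in\R^k$; all the estimates will be uniform in $e$. Write $\mu=\mu_\xi^N$. We may assume that $g\ge0$ and that $\nu=g^2\mu$ is a probability measure. Let $I=\cI(\nu|\mu)$ and $F=N\chi_r(Y)\,e\cdot PY$. The derivative of $\ln\mu_\xi^N(g^2)$ in the direction $e$ is $\nu(F)-\mu(F)$, so we have to prove
\begin{equation}\label{eq:goal}
|\nu(F)-\mu(F)|\le(1+C\eps)\sqrt{NI}\,.
\end{equation}
We take $r\le\eps/2$. Since $|F|\le Nr$, \eqref{eq:goal} holds if $I\ge\eps^2N$. Assume from now on that $I<\eps^2N$.

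Let $\varphi=\sum_ie_i\varphi_i$ and $v=\na(e\cdot w)$, and let $f=v\cdot\na\Phi$, a bounded $\Hb$-valued function. Set $u_\xi=\rho_\xi(f)$. By \eqref{eq:Poisson} and \eqref{eq:ortho},
\[
u_0=B\varphi\,,\qquad Pu_0=e\,,\qquad\pi_\bx(\varphi)=-\langle Au_0,Y\rangle\,,\qquad\rho_*(|v|^2)=1\,.
\]
Apply \eqref{eq:Poisson} in each variable $x_i$ to the function $g^2\chi_r(Y)e^{-NS_\xi(Y)}$, and sum over $i$. This yields
\[
\nu(\widetilde F)=2\mu\Big(g\,\chi_r(Y)\sum_iv(x_i)\cdot\na_{x_i}g\Big)\,,
\]
where
\[
\widetilde F=N\chi_r(Y)\big[\langle\na S_\xi(Y),\pi_\bx(f)\rangle-\langle Au_0,Y\rangle\big]-\langle\na\chi_r(Y),\pi_\bx(f)\rangle\,.
\]
In particular $\mu(\widetilde F)=0$. By Cauchy--Schwarz and \eqref{eq:LLN}, for $\delta$ small and $N$ large,
\begin{equation}\label{eq:mainterm}
|\nu(\widetilde F)|^2\le NI\,\nu\big(\pi_\bx(|v|^2)\big)\le NI\Big(\rho_\xi(|v|^2)+C\sqrt{\tfrac{1+I}N}\Big)\le(1+C\eps)NI\,.
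\end{equation}

It remains to see that $F-\widetilde F$ is almost constant. With $q(y)=\langle A_1u_0,y\rangle-\langle\na S_\xi(y),u_\xi\rangle$, we have
\[
F-\widetilde F=N\chi_r(Y)q(Y)-N\chi_r(Y)\langle\na S_\xi(Y),\pi_\bx(f)-u_\xi\rangle+\langle\na\chi_r(Y),\pi_\bx(f)\rangle\,.
\]
When $\xi=0$, the functions $q$, $\na q$ and $\na S_0$ do not depend on $r$ and vanish at $y=0$. Choosing $r$ and then $\delta$ small, we can thus ensure that $|\na q|\le\eps$ and $|\na S_\xi|\le\eps$ on $\{|y|\le r\}$, and that $\|\na\chi_r\|_\infty|q(y_\xi)|\le\eps$. Since $\chi_r(y_\xi)=1$, the variable $Z=F-\widetilde F-Nq(y_\xi)$ satisfies
\[
|Z|\le2\eps N|Y-y_\xi|+\eps N|\pi_\bx(f)-u_\xi|+C\|\na\chi_r\|_\infty\,.
\]
For $N$ large, \eqref{eq:LLN} gives $\nu(Z^2)+\mu(Z^2)\le C\eps^2N(1+I)$. Besides, $\mu((g-1)^2)\le\min(2,CI)$ by the LSI for $\mu$. Therefore
\[
|\nu(Z)-\mu(Z)|^2\le\mu\big((g-1)^2\big)\,\mu\big((g+1)^2Z^2\big)\le C\eps^2NI\,.
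\]
Together with \eqref{eq:mainterm}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\eps$ be small, and take $r,\delta$ from Lemma~\ref{lem:micro}. It is enough to obtain the two implications with a factor $1+\mathcal O(\eps)$. The constants $c,C$ below may depend on $\eps$.

\emph{(Item 1.)} Choose $\eta'\le\eta$ such that $D_{\eta'}\subset\{|\xi|\le\delta\}$, and write $\nu'_N=\nu_N^{\eta'}$. The measures $\nu_N$ and $\nu'_N$ concentrate at $0$ and are proportional near $0$. By Lemmas~\ref{lem:local} and \ref{lem:confined}, $\nu_N'$ satisfies $\LS(a'/N,Cb)$ with $a'=(1+\eps)a+C$.

Consider the mixture $\tilde\mu^N=\int\mu_\xi^N\,\nu_N'(\dd\xi)$. We have
\[
\Ent_{\tilde\mu^N}(g^2)=\int\Ent_{\mu_\xi^N}(g^2)\,\nu_N'(\dd\xi)+\Ent_{\nu_N'}\big(\xi\mapsto\mu_\xi^N(g^2)\big)\,.
\]
By items 1 and 3 of Lemma~\ref{lem:micro}, $\tilde\mu^N$ satisfies $\LS((1+\mathcal O(\eps))a'+C,Cb)$. By item 2 and \eqref{eq:Sxi}, on $\{|Y|\le r^2\}$ the ratio $\tilde\mu^N/\mN$ is proportional to
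\[
\int_{D_{\eta'}}z_{N,\xi}^{-1}\,e^{-N|PY-\xi|^2/2}\,\dd\xi\,.
\]
Take $s\le r^2$ with $\{|\xi|\le2s\}\subset D_{\eta'}$. For $|Y|<s$ and $N$ large, this integral equals $z_*^{-1}(2\pi/N)^{k/2}$ up to a factor in $[e^{-2\eps},e^{2\eps}]$. The mass of $\{|Y|<s\}$ tends to $1$ under $\mN$ by \eqref{eq:Agmon}, and under $\tilde\mu^N$ by \eqref{eq:LLN}. Lemma~\ref{lem:local} thus transfers the inequality from $\tilde\mu^N$ to $\mN$.

\emph{(Item 2.)} Let $\mathbf X\sim\mN$, let $G$ be an independent standard Gaussian vector of $\R^k$, and let $p_N$ be the law of $\Xi=PY(\mathbf X)+G/\sqrt N$. With respect to $\rN\otimes\dd\xi$, the pair $(\mathbf X,\Xi)$ has a density proportional to
\[
\exp\big(-NR(Y)-\tfrac N2|PY-\xi|^2\big)\,.
\]
For fixed $\xi$, the integral of this function over $\{|Y|>r^2\}$ is at most $Z_N\mN(|Y|>r^2)$. By Lemma~\ref{lem:confined} and \eqref{eq:Agmon}, this is at most $e^{-c_1N}$ for some $c_1>0$. On $\{|Y|\le r^2\}$, the function equals $z_{N,\xi}e^{-N\omega(\xi)}\,\dd\mu_\xi^N/\dd\rN$, and $\mu_\xi^N(|Y|\le r^2)\to1$ by \eqref{eq:LLN}.

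Take $s\le\delta$ such that $\omega<\min(\eta,c_1/2)$ on $\{|\xi|\le s\}$. Uniformly on this ball, we get that $p_N(\xi)$ is proportional to $(1+o(1))z_{N,\xi}e^{-N\omega(\xi)}$, and that the law of $\mathbf X$ given $\Xi=\xi$ is at total variation distance $o(1)$ from $\mu_\xi^N$. Let $M$ be the bounded random matrix with entries $\pi_{\mathbf X}(\na w_i\cdot\na w_j)$. By \eqref{eq:ortho} and \eqref{eq:LLN}, after reducing $s$, we have $\E(M|\Xi=\xi)\le(1+\eps)\Id$ for $|\xi|\le s$ and $N$ large.

Let $u$ be constant on $\{|\xi|\ge s\}$. We view $u(\Xi)$ as a function of $(\mathbf X,G)$. Subadditivity of the entropy, $\LS(a,b)$ for $\mN$ and the Gaussian LSI give
\begin{align*}
\Ent_{p_N}(u^2)&\le\frac{2a}N\E\big(\na u(\Xi)\cdot M\na u(\Xi)\big)+\frac2Np_N(|\na u|^2)+b\,p_N(u^2)\\
&\le\frac{2((1+\eps)a+1)}N\,p_N(|\na u|^2)+b\,p_N(u^2)\,.
\end{align*}
Both $p_N$ and $\nu_N$ concentrate at $0$, so Lemma~\ref{lem:local} transfers this inequality to $\nu_N$.

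\emph{(Conclusion.)} The remaining claims follow from the two implications with $b=0$, once we know that
\[
cN^{-1/2}\le C_{LS}(\nu_N)\le e^{o(N)}\,.
\]
Since $0\le\omega\le C|\xi|^4$, the density $\nu_N$ is bounded by $CN^{k/4}$. Its variance is thus at least $cN^{-1/2}$, which gives the lower bound.

For the upper bound, let $s>0$ be small and let $u$ satisfy $\nu_N(u\1_{|\xi|<s})=0$. By \eqref{eq:Agmon} and the Poincaré inequality on the ball,
\[
\nu_N(u^2)\le2\nu_N(u^2\1_{|\xi|<s})+C\nu_N(|\na u|^2)\le C\exp\Big(N\max_{|\xi|\le s}\omega\Big)\nu_N(|\na u|^2)\,.
\]
As $s$ is arbitrary, the Poincaré constant of $\nu_N$ is at most $e^{o(N)}$. So is $C_{LS}(\nu_N)$, by (a) and the Rothaus lemma.
\end{proof}

\subsection{Degenerate minimizer: Łojasiewicz inequalities}\label{sec:Loj}

We begin with the case where $\omega$ has a definite leading term, which need not be convex.

\begin{proposition}\label{prop:homog}
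In the setting of Theorem~\ref{thm:reduction}, assume that $\omega=p+\mathcal O(|\xi|^{\beta+1})$, where $p$ is a homogeneous polynomial of degree $\beta$, positive outside $0$. Let $\lambda\propto e^{-p}$. Then $C_{LS}(\lambda)<\infty$,
\[
C_{LS}(\mN)\underset{N\to\infty}\sim C_{LS}(\lambda)\,N^{1-\frac2\beta}\,,
\]
and \eqref{eq:U} holds with $\theta=\frac\beta{2\beta-2}$.
\end{proposition}

\begin{proof}
Note that $\beta\ge4$, and write $\alpha=\frac\theta{1-\theta}=\frac\beta{\beta-2}$.

We first study $\lambda$. Let $\nu$ be a test measure and $I=\cI(\nu|\lambda)$. Integrating by parts as in Lemma~\ref{lem:confined} gives $\nu(|\na p|^2)\le2\nu(\Delta p)+I$. By Euler's identity $|\na p|\ge c|\xi|^{\beta-1}$, so $\nu(|\xi|^{2\beta-2})\le C(1+I)$. The Jensen and Sobolev inequalities on $\R^k$ now give
\[
\cH(\nu|\lambda)\le C\ln(2+I)+\nu(p)\le C(1+I)^\theta\,.
\]
By Young's inequality, $\lambda$ satisfies $\LS(a,Ca^{-\alpha})$ for all $a\in(0,1]$. Lemma~\ref{lem:tight}, with a Gaussian $\gamma$ and $\ell=|\xi|$, shows that $C_{LS}(\lambda)<\infty$.

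Next we compare $\nu_N$ with $\lambda_N\propto e^{-Np}$. Near $0$, the function $m=(\omega/p)^{1/\beta}-1$ satisfies $m=\mathcal O(|\xi|)$ and $\na m=\mathcal O(1)$. Let $\vartheta$ be a smooth compactly supported function, equal to $1$ near $0$, and let $\Psi(\xi)=\xi+\vartheta(\xi/s)m(\xi)\xi$. Then $\|\na\Psi-\Id\|_\infty\le Cs$. For $s$ small, $\Psi$ is thus a $\mathcal C^1$ diffeomorphism of $\R^k$, and $p\circ\Psi=\omega$ near $0$. There, the image of $\lambda_N$ by $\Psi^{-1}$ has a density proportional to $e^{-N\omega}\det\na\Psi$. By scaling, Lemma~\ref{lem:local} and Theorem~\ref{thm:reduction}, for any $\eps>0$, bounded $a$ and large $N$,
\begin{equation}\label{eq:transfer}
\lambda\text{ satisfies }\LS(a,b)\quad\Longrightarrow\quad\mN\text{ satisfies }\LS\big((1+\eps)aN^{1-\frac2\beta}+C_\eps,C_\eps b\big)\,.
\end{equation}
With $b=0$, this is the upper bound on $C_{LS}(\mN)$. Conversely, by dominated convergence, the law of $N^{1/\beta}\xi$ under $\nu_N$ converges to $\lambda$ in total variation. Using fixed test functions, $\liminf N^{2/\beta}C_{LS}(\nu_N)\ge C_{LS}(\lambda)$, and \eqref{eq:equiv} gives the lower bound.

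Finally, \eqref{eq:transfer} with $a=tN^{2/\beta-1}$ shows that, for $1\le t\le N^{1-2/\beta}$,
\[
\cH(\nu|\mN)\le C\big(t\,\cI(\nu|\mN)+Nt^{-\alpha}\big)\,.
\]
The bound on $C_{LS}(\mN)$ extends this to all larger $t$. The choice $t=\max(1,(\cI(\nu|\mN)/N)^{\theta-1})$ gives \eqref{eq:U}.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:model}, the following holds.
\begin{enumerate}
\item For $\theta\in(3/5,1]$, \eqref{eq:U} holds if and only if $\cF$ satisfies \eqref{eq:L} and has a unique minimizer. If $k\le1$ at some minimizer, the same is true for all $\theta\in(1/2,1]$.
\item Let $\theta\in(0,1]$ and assume that the minimizer is unique. Then \eqref{eq:L} holds if and only if, for some $C$ and all $N$ large enough,
\begin{equation}\label{eq:defective}
\forall\nu\ll\mN,\qquad\frac1N\cH(\nu|\mN)\le C\,\Theta_\theta\Big(\frac{\cI(\nu|\mN)+1}N\Big)\,.
\end{equation}
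\end{enumerate}
\end{theorem}

\begin{remark}
The proof shows that only two behaviors are possible when \eqref{eq:U} holds with $\theta>3/5$. Either the LSI is uniform, or $(\mathrm U_{2/3})$ holds and $C_{LS}(\mN)/\sqrt N$ has a finite positive limit. The exponents found in \cite{M1} for the Curie--Weiss model are thus the only degenerate ones in this range. The smoothness of $R$ is used here, through a Taylor expansion of $\omega$ up to order six.
\end{remark}

\begin{proof}
\textbf{[\eqref{eq:U} or \eqref{eq:defective} $\Rightarrow$ \eqref{eq:L}]} This is the classical argument with product measures \cite{DGPS}. Let $\mu\in\mathcal P_2(\R^d)$ with $\cI(\mu|\Gamma(\mu))<\infty$. We have $\na_{x_i}\ln(\mu^{\otimes N}/\mN)=\na\ln(\mu/\Gamma(\mu))(x_i)+\mathcal O(|Y-\mu(\Phi)|)$, so that
\begin{equation}\label{eq:product}
\sqrt{\cI(\mu^{\otimes N}|\mN)}\le\sqrt{N\cI(\mu|\Gamma(\mu))}+\mathcal O(1)\,.
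\end{equation}
Jensen's inequality gives $\ln Z_N\ge-C$. Hence
\[
\frac1N\cH(\mu^{\otimes N}|\mN)=\cH(\mu|\rho_*)+\mu^{\otimes N}(R(Y))+\frac{\ln Z_N}N\ge\bF(\mu)-o(1)\,,
\]
and we let $N\to\infty$.

\textbf{[\eqref{eq:U} with $\theta>1/2$ $\Rightarrow$ uniqueness]} We use Herbst's argument. For a unit vector $e\in\Hb$, let $\Lambda(t)=N^{-1}\ln\mN(e^{Nt\langle e,Y\rangle})$. Applying \eqref{eq:U} to the tilted measure gives $t\Lambda'(t)-\Lambda(t)\le Ct^{2\theta}$ for $t\in(0,1]$. Since $2\theta>1$, we can integrate $(\Lambda(t)/t)'$ and get
\[
\Lambda(t)\le t\langle e,\mN(Y)\rangle+Ct^{2\theta}\,.
\]
If $\rho$ is a minimizer, \eqref{eq:product} and \eqref{eq:U} give $\cH(\rho^{\otimes N}|\mN)=o(N)$. By the entropy inequality, $t\langle e,\rho(\Phi)-\mN(Y)\rangle\le Ct^{2\theta}+o(1)$, uniformly in $e$. As $t$ is arbitrarily small, $\mN(Y)\to\rho(\Phi)$. This determines $\rho=\gamma_{\na R(\rho(\Phi))}$.

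\medskip

For the converse statements, assume \eqref{eq:L} and uniqueness, so that Assumption~\ref{ass:unique} holds. If $k=0$, Corollary~\ref{cor:k0} gives $(\mathrm U_1)$, which implies all the claims. Let $k\ge1$.

\textbf{[Proof of \eqref{eq:U}]} Let $\theta>1/2$ and $\beta_\theta=2\theta/(2\theta-1)$. By Lemma~\ref{lem:omega}, $|\na\omega^{1/\beta_\theta}|\ge c$ on $D_\eta\setminus\{0\}$. The gradient descent of $\omega$ started at $\xi\in D_\eta$ converges to $0$, and its length is thus at most $C\omega(\xi)^{1/\beta_\theta}$. This gives
\begin{equation}\label{eq:growth}
\omega(\xi)\ge c|\xi|^{\beta_\theta}\,.
\end{equation}

If $\theta>3/5$, then $\beta_\theta<6$. Let $p\ge0$ be the quartic Taylor term of $\omega$. If $p(e)=0$ for some $e\ne0$, then $\omega(te)=c_5t^5+\mathcal O(t^6)$, and $c_5=0$ because $\omega\ge0$. This contradicts \eqref{eq:growth}. So Proposition~\ref{prop:homog} applies with $\beta=4$.

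If $k=1$, then \eqref{eq:growth} shows that $\omega$ has a first non-zero Taylor term. It is a positive multiple of an even power $\xi^\beta$, so Proposition~\ref{prop:homog} applies again.

In both cases $\beta\le\beta_\theta$ by \eqref{eq:growth}, that is, $\beta/(2\beta-2)\ge\theta$. Since $\Theta_\theta$ is nonincreasing in $\theta$, \eqref{eq:U} follows.

\textbf{[Proof of \eqref{eq:defective}]} The case $\theta=1$ is contained in item 1, so let $\theta<1$. With the notations of \eqref{eq:finitedim}, Lemma~\ref{lem:omega} and Jensen's inequality give $\nu_N(u^2\omega)\le C((1+J)/N)^\theta$. Thus, for all $t>0$,
\[
\Ent_{\nu_N}(u^2)\le CN^{1-\theta}(1+J)^\theta\le C\big(t(1+J)+Nt^{-\frac\theta{1-\theta}}\big)\,.
\]
Write $I=\cI(\nu|\mN)$. Theorem~\ref{thm:reduction} yields $\cH(\nu|\mN)\le C(t(1+I)+Nt^{-\theta/(1-\theta)})$ for all $t\in[1,N]$. We conclude by taking $t=\max(1,((1+I)/N)^{\theta-1})$.
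\end{proof}

\section{Application to spin models at critical temperature}\label{sec:spin}

We now consider Curie--Weiss energies
\begin{equation}\label{eq:CW}
\cE(\mu)=\mu(V)-\frac\kappa2|m_\mu|^2\,,\qquad m_\mu=\int_{\R^d}x\,\mu(\dd x)\,,
\end{equation}
with $V$ even. Let $\rho_*\propto e^{-V}$ and $\varpi(m)=\frac\kappa2|m|^2-\ln\rho_*(e^{\kappa m\cdot x})$. A direct computation gives
\begin{equation}\label{eq:CWid}
\cF(\mu)-\cF(\rho_*)=\cH(\mu|\Gamma(\mu))+\varpi(m_\mu)\,,\qquad\na\varpi(m_\mu)=\kappa(m_\mu-m_{\Gamma(\mu)})\,.
\end{equation}

\subsection{The double well: exact constant}

Take $d=1$, $V(x)=\sigma^{-2}(\frac{x^4}4-\frac{x^2}2+\frac{\kappa_0}2x^2)$ and $\kappa=\kappa_0/\sigma^2>0$. Assumption~\ref{ass:model} holds. Let $\sigma^2$ be the critical temperature. We use the following facts from \cite[Section 6]{M1}: $\rho_*$ is the only critical point, $(\mathrm L_{2/3})$ holds, $\kappa\rho_*(x^2)=1$, and
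\[
c_4:=3\rho_*(x^2)^2-\rho_*(x^4)>0\,.
\]
(The last two are the relations $f'(0)=1$ and $f^{(3)}(0)<0$ there.)

\begin{corollary}\label{cor:CW}
Let $\tau(x)=e^{V(x)}\int_x^\infty se^{-V(s)}\dd s$, and let $\lambda_4\propto e^{-s^4}$ on $\R$. At critical temperature,
\[
\frac{C_{LS}(\mN)}{\sqrt N}\underset{N\to\infty}\longrightarrow\rho_*(\tau^2)\sqrt{\frac{24}{c_4}}\;C_{LS}(\lambda_4)\,.
\]
\end{corollary}

This is consistent with the quartic diffusion found by Dawson \cite{Dawson} for the critical fluctuations on the time scale $\sqrt N$.

\begin{proof}
Let $T=\rho_*(\tau^2)^{1/2}$. The kernel $\mathcal N$ is spanned by $\varphi_1=x/T$, and $w'=\tau/T$. We have $\varpi(m)\sim c_4(\kappa m)^4/24$ at $0$. By Lemma~\ref{lem:omega}, $\kappa m_{\rho_\xi}\sim\kappa\rho_*(x\varphi_1)\xi=\xi/T$. So \eqref{eq:CWid} gives
\[
\omega(\xi)\ge\varpi(m_{\rho_\xi})\sim p(\xi):=\frac{c_4\,\xi^4}{24\,T^4}\,.
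\]
Conversely, take $\mu\propto e^{tx}\rho_*$ with $\mu(w)=\xi$. Since $\rho_*(xw)=T$, we have $t\sim\xi/T$. Moreover $\kappa m_\mu=t+\mathcal O(t^3)$, so $\cH(\mu|\Gamma(\mu))=\mathcal O(t^6)$ and $\omega(\xi)\le\bF(\mu)\sim p(\xi)$. The result follows from Proposition~\ref{prop:homog} and scaling.
\end{proof}

\subsection{A counter-example at the exponent \texorpdfstring{$3/5$}{3/5}}

\begin{theorem}\label{thm:counter}
For every $d\ge5$, there is a smooth even potential $V$ on $\R^d$ such that the energy \eqref{eq:CW} with $\kappa=1$ satisfies Assumption~\ref{ass:model} and the following.
\begin{enumerate}
\item $\cF$ has a unique critical point and satisfies $(\mathrm L_{3/5})$.
\item $C_{LS}(\mN)\ge cN^{(d+4)/12}$ for large $N$, and \eqref{eq:U} fails for every $\theta>12/(d+16)$.
\end{enumerate}
In particular, for every $\theta\in(0,3/5]$, \eqref{eq:L} and uniqueness of the minimizer do not imply \eqref{eq:U}.
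\end{theorem}

The idea is to make the quartic part of $\varpi$ vanish on a double cone. The magnetization then spreads along the two halves of the cone up to distance $N^{-1/6}$. These halves only communicate through a neck of width $N^{-1/4}$.

\begin{proof}
\emph{(Construction.)} Let $\varrho$ be the probability density on $\R$ proportional to $(3x^4+4x^2+36)e^{-3x^2/4}$. It is obtained by applying $1+\frac16\partial_x^2+\frac1{72}\partial_x^4$ to the centered Gaussian density of variance $2/3$. Its Laplace transform at $s$ is therefore $e^{s^2/3}(1+s^2/6+s^4/72)$. Let $L_0$ be the Laplace transform of $\varrho^{\otimes d}$ and $\varpi_0(\xi)=|\xi|^2/2-\ln L_0(\xi)$. With $t_j=\xi_j^2/6$,
\[
\xi\cdot\na\varpi_0(\xi)=\sum_{j=1}^d\frac{t_j^3}{1+t_j+t_j^2/2}\asymp\min(|\xi|^6,|\xi|^2)\,,
\]
where $\asymp$ denotes two-sided bounds up to constants.

Let $Q(\xi)=\xi_1^2-|\xi'|^2$, where $\xi'=(\xi_2,\dots,\xi_d)$. By prescribing its moments of order at most $4$, we find an even $f\in\mathcal C_c^\infty(\R^d)$ with $\int f(x)e^{\xi\cdot x}\dd x=-Q(\xi)^2+\mathcal O(|\xi|^6)$. The analytic function
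\[
M(\xi)=L_0(\xi)^{-1}\int f(x)e^{\xi\cdot x}\dd x
\]
has the same expansion, and $M$ and $\na M$ are bounded. For $\alpha>0$ small, $\rho_*=\varrho^{\otimes d}+\alpha f$ is a positive probability density. We set $V=-\ln\rho_*$. This is the sum of $\frac34|x|^2$ and of a smooth Lipschitz function, so Assumption~\ref{ass:model} holds.

We have $\varpi=\varpi_0-\ln(1+\alpha M)$ and $-\xi\cdot\na M=4Q^2+\mathcal O(|\xi|^6)$. For $\alpha$ small, the error terms are absorbed by $\xi\cdot\na\varpi_0$. After integration along rays, we obtain
\begin{equation}\label{eq:varpi}
\varpi(\xi)\asymp\xi\cdot\na\varpi(\xi)\asymp
\begin{cases}Q(\xi)^2+|\xi|^6&\text{if }|\xi|\le1,\\|\xi|^2&\text{if }|\xi|\ge1.\end{cases}
\end{equation}

\emph{(Item 1.)} By \eqref{eq:CWid} and \eqref{eq:varpi}, $\rho_*$ is the only critical point. Moreover $\varpi\le C|\xi||\na\varpi|$ and $|\xi|\le C\max(\varpi^{1/6},\varpi^{1/2})$, so that $\varpi\le C\Theta_{3/5}(|\na\varpi|^2)$. The LSI and the transport inequality for $\Gamma(\mu)$ give
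\[
\cH(\mu|\Gamma(\mu))+|\na\varpi(m_\mu)|^2\le C\cI(\mu|\Gamma(\mu))\,.
\]
In view of \eqref{eq:CWid}, $(\mathrm L_{3/5})$ follows.

\emph{(Item 2.)} Let $\mathbf X\sim\mN$ and let $G$ be an independent standard Gaussian vector of $\R^d$. The law of $\Xi=m_{\pi_{\mathbf X}}+G/\sqrt N$ is proportional to $e^{-N\varpi}$. Consider $u(\xi)=\min(1,N^{1/4}(\xi_1)_+)$.

On the slab $\{0<\xi_1<N^{-1/4}\}$ we have $NQ^2\ge N|\xi|^4/2-4$. By \eqref{eq:varpi},
\[
\int|\na u|^2e^{-N\varpi}\le CN^{\frac12-\frac d4}\,.
\]
On the other hand, $u=1$ and $N\varpi\le C$ on the set
\[
\big\{N^{-1/6}\le\xi_1\le2N^{-1/6},\ \big||\xi'|-\xi_1\big|\le N^{-1/3}\big\}\,,
\]
whose volume is of order $N^{-(d+1)/6}$. Hence $\int u^2e^{-N\varpi}\ge cN^{-(d+1)/6}$.

Now tilt the law of $(\mathbf X,G)$ by the density $u(\Xi)^2/\E u(\Xi)^2$. The relative Fisher information of the tilted law is
\[
I_N=\frac8N\,\frac{\E|\na u(\Xi)|^2}{\E u(\Xi)^2}\le CN^{-1+\frac12-\frac d4+\frac{d+1}6}=CN^{-\frac{d+4}{12}}\,.
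\]
Its relative entropy is at least $\ln2$, since it is carried by the event $\{\Xi_1>0\}$, which has probability $1/2$. Let $\nu^N$ be its $\mathbf X$-marginal. The Fisher information decreases under marginalization. By the chain rule and the Gaussian LSI, the entropy decreases by at most $I_N/2$. Thus, for large $N$,
\[
\cH(\nu^N|\mN)\ge\frac12\,,\qquad\cI(\nu^N|\mN)\le CN^{-\frac{d+4}{12}}\,.
\]
This gives the lower bound on $C_{LS}(\mN)$. If \eqref{eq:U} holds, then $N^{-1}\le CN^{-\theta(d+16)/12}$ for large $N$, so $\theta\le12/(d+16)$.

Finally, $(\mathrm L_{3/5})$ implies \eqref{eq:L} for every $\theta\le3/5$, and $d$ can be chosen such that $12/(d+16)<\theta$. For $\theta=3/5$, $d=5$ is enough.
\end{proof}

\begin{remark}
In these examples $k=d\ge5$. We leave open the classification of the exponents $\theta\le3/5$ under the restriction $2\le k\le4$. By Theorem~\ref{thm:reduction}, this is a question about the finite-dimensional measures $\nu_N$ only.
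\end{remark}

\end{document}
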